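\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[A convergent mirror for projective spaces]{Tropical discs and a convergent mirror for projective spaces}
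\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we write down a deformation $W$ of the mirror partner of $\CP^n$ whose oscillating integrals, taken with the standard volume form and with no change of parameters, form the big $J$-function. The Taylor coefficients of $W$ are non-negative integers which count tropical discs. The series $W$ converges over the whole domain of convergence of the Gromov-Witten potential, and over no larger domain. This gives an explicit form of Barannikov's mirror theorem. Its formal part extends a theorem of Gross from the plane to all dimensions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Barannikov \cite{B} recovered all rational Gromov-Witten invariants of $\CP^n$ from the periods of a variation of semi-infinite Hodge structures. His answer is implicit and local. One starts from a germ of an unfolding, corrects the volume form by a series in $\hbar$ and changes the parameters, and both corrections have to be found order by order. Here we solve this normalization problem by an explicit formula, and we show that the solution converges wherever quantum cohomology does. The main results are theorems \ref{th:main} and \ref{th:conv}.

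Let $n\ge2$. The mirror partner of $\CP^n$ consists of
\[
X_q=\{x_0\cdots x_n=q\},\qquad f=x_0+\dots+x_n,\qquad \omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
Let $p$ be the hyperplane class and $y_0,\dots,y_n$ the coordinates on $H^*(\CP^n)$ dual to $1,p,\dots,p^n$. Put $q=e^{y_1}$, $y=(y_2,\dots,y_n)$ and $\partial_c=\partial/\partial y_c$. For $k=(k_2,\dots,k_n)$ let $\mathbf p_k$ be the list of insertions in which $p^c$ occurs $k_c$ times. The genus zero potential is
\[
\cF=\frac16\sum_{a+b+c=n}y_ay_by_c+\cF^+(q,y),\qquad
\cF^+=\sum_{d\ge1}\sum_k\langle\mathbf p_k\rangle_d\,q^d\,\frac{y^k}{k!}.
\]

In \S\ref{s:discs} we define a series
\begin{equation}\label{eq:W}
W(x;y)=\sum_kW_k(x)\frac{y^k}{k!}=f+\sum_{c=2}^ny_c\,x_1\cdots x_c+\dots,\qquad W_k\in\Z_{\ge0}[x_0,\dots,x_n].
\end{equation}
Each $W_k$ is a finite sum over binary trees, weighted by absolute values of integer determinants. Neither $\hbar$ nor any Gromov-Witten invariant enters the definition. The main formula of the paper is
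\begin{equation}\label{eq:main}
\sum_{b=0}^np^b\int_{\Delta_b}\exp\Bigl(\frac{y_0+W(x;y)}{\hbar}\Bigr)\,\omega=J(y_0,\dots,y_n;\hbar).
\end{equation}
Here $J$ is the big $J$-function, the $\Delta_b$ form a basis of the space spanned by the Lefschetz thimbles of $f$, and the integrals are taken term by term in $y$. In particular each of these integrals $\varphi$ satisfies
\begin{equation}\label{eq:QDE}
\hbar\,\partial_a\partial_b\varphi=\sum_cA_{ab}^c\,\partial_c\varphi,\qquad A_{ab}^c=\partial_a\partial_b\partial_{n-c}\cF .
\end{equation}
This is the conclusion of the main theorem of \cite{B}, now with the form $\omega$ left uncorrected and with the given parameters as flat coordinates.

Positivity of \eqref{eq:W} lets us pass from formal series to functions. We prove that the map $(x,y)\mapsto(x_0\cdots x_n,y)$ sends the domain of convergence of $W$ \emph{onto} the domain of convergence of $\cF^+$. At every point of the latter with $q\neq0$, the $p^0$-component of $J$ is an ordinary integral over a compact torus $\Gamma\subset X_q$. For example
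\begin{equation}\label{eq:W2}
\partial_n\cF^+(q,y)=\frac1{2\,(2\pi\sqrt{-1})^n}\int_\Gamma W^2\,\omega .
\end{equation}

The proof of \eqref{eq:main} has two steps. We first compute the period over the compact torus by counting curves over a non-archimedean field. We then observe that each Taylor coefficient of either side is governed by one polynomial in the degree, and that the compact period gives infinitely many values of this polynomial. No wall-crossing is needed. In \S\ref{s:toric} we show that a potential of the polynomial form \eqref{eq:W} does not exist for all toric Fano manifolds. If negative powers are allowed, a formal potential exists for every projective toric manifold, but we obtain neither a closed formula nor convergence in that generality.

Let us compare this with earlier work. Barannikov's construction was extended to convenient non-degenerate Laurent polynomials by Douai and Sabbah \cite{DS}. His theorem was extended to toric manifolds and stacks by Iritani \cite{I2} and by Coates, Corti, Iritani and Tseng \cite{CCIT2}; see \cite{FOOO} for a Floer-theoretic version. In these results the primitive form and the flat coordinates, or else the potential, remain implicit. The closest work is that of Gross \cite{Gr}, to whom the idea of deforming $f$ by tropical discs is due. Together with \cite{B}, it gives \eqref{eq:main} for $n=2$ over a ring of square-zero parameters. It was developed further for surfaces in \cite{O,CM,HLZ}. In higher dimensions tropical discs were studied in \cite{N}, and relations between tropical counts and polyvector fields on the mirror in \cite{MR2,LL}. The first step of our proof is a correspondence theorem of the kind proved in \cite{NS}, and with descendants in \cite{MaR,MR1}. We give a direct argument, in the spirit of \cite{Ty}, since we need ordinary rather than logarithmic invariants. The principle that constant terms of powers of a disc potential are point descendants appears in \cite{Gr,To,HLZ}. As far as we know, \eqref{eq:main} is new for $n\ge3$ and the convergence theorem is new for all $n\ge2$.

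\section{Tropical discs.}\label{s:discs}

This section contains the definition of $W$.

Let $I$ be a finite set, whose elements we call \emph{marks}. Each $\alpha\in I$ is given a codimension $c_\alpha\in\{2,\dots,n\}$ and a position $\xi_\alpha=(\xi_{\alpha,0},\dots,\xi_{\alpha,n})\in\R^{n+1}$ with $\xi_{\alpha,0}=0$. We always assume that the numbers $\xi_{\alpha,i}$, $\alpha\in I$, $1\le i\le n$, are linearly independent over $\Q$. For $a\in\Z_{\ge0}^{n+1}$ put
\[
E=E(I,a)=I\sqcup\{(i,j)\mid 0\le i\le n,\ 1\le j\le a_i\}.
\]
We call $(i,j)$ an \emph{end} of colour $i$. For $v\subset E$ let $a(v)\in\Z^{n+1}$ count the ends of each colour in $v$.

A \emph{forest} on $E$ is a family $\cT$ of subsets of $E$, together with lengths $\ell_v>0$ for $v\in\cT$, such that each member has at least two elements and any two members are nested or disjoint. Its \emph{blocks} are the maximal members of $\cT$ and the singletons which they do not cover. If there are $r$ blocks, then
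\begin{equation}\label{eq:count}
|\cT|\le|E|-r .
\end{equation}
Equality holds exactly when the forest is binary, that is, when each $v\in\cT$ is the disjoint union of two \emph{children}, each a singleton or a member of $\cT$. For a mark $\alpha$ put
\[
h_\alpha=\sum_{v\ni\alpha}\ell_v\,a(v),\qquad
S_\alpha=\{\,i\mid h_{\alpha,i}-\xi_{\alpha,i}\text{ is minimal}\,\}\subset\{0,\dots,n\}.
\]
The forest is \emph{admissible} if $|S_\alpha|\ge c_\alpha+1$ for all $\alpha$.

To see the meaning of this, draw each block in $\R^{n+1}/\R(1,\dots,1)$ as a tree growing from the origin. The edge leading to $v$ is the vector $\ell_va(v)$, and an end of colour $i$ is a ray in the $i$-th coordinate direction. The tree is balanced away from its root. Admissibility says that the mark $\alpha$ lies on the standard tropical linear space of codimension $c_\alpha$ with vertex $\xi_\alpha$.

Choose $i_\alpha\in S_\alpha$. Let $M$ be the integer matrix with rows $(\alpha,i)$, $i\in S_\alpha\setminus\{i_\alpha\}$, with columns $v\in\cT$, and with entries
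\[
M_{(\alpha,i),v}=\begin{cases}a_i(v)-a_{i_\alpha}(v)&\text{if }\alpha\in v,\\0&\text{otherwise.}\end{cases}
\]
By the definition of $S_\alpha$,
\begin{equation}\label{eq:Ml}
(M\ell)_{(\alpha,i)}=\xi_{\alpha,i}-\xi_{\alpha,i_\alpha}.
\end{equation}

\begin{lem}\label{l:rank}
An admissible forest has $|\cT|\ge\sum_\alpha c_\alpha$. If equality holds, then $|S_\alpha|=c_\alpha+1$ for all $\alpha$, and $M$ is square with $\det M\ne0$.
\end{lem}
\begin{proof}
The right hand sides of \eqref{eq:Ml} are linearly independent over $\Q$. Hence so are the rows of $M$, and $|\cT|\ge\sum(|S_\alpha|-1)\ge\sum c_\alpha$.
\end{proof}

A \emph{disc} of type $(I,a)$ is an admissible forest on $E(I,a)$, where
\begin{equation}\label{eq:deg}
a_0+\dots+a_n=1+\sum_{\alpha\in I}(c_\alpha-1).
\end{equation}
This condition says that $|E|-1=\sum c_\alpha$. By \eqref{eq:count} and lemma \ref{l:rank}, a disc is binary, has one block and has $\det M\ne0$. Its \emph{multiplicity} is $|\det M|$, which does not depend on the choice of the $i_\alpha$. The empty determinant is $1$. By \eqref{eq:Ml} a disc is determined by $\cT$ and the sets $S_\alpha$, so there are finitely many discs. Put
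\begin{equation}\label{eq:WI}
W_I(x)=\sum_a\frac{x^a}{a!}\sum_{\text{discs of type }(I,a)}|\det M| .
\end{equation}
This polynomial is homogeneous of degree \eqref{eq:deg}, and $W_\emptyset=f$.

\begin{lem}\label{l:int}
The coefficients of $W_I$ are non-negative integers. No power of $x_0\cdots x_n$ occurs in $W_I$.
\end{lem}
\begin{proof}
We may assume $I\neq\emptyset$. The group of colour-preserving permutations of the ends has order $a!$ and acts on the discs, preserving multiplicities. We claim that it acts freely. Every $v\in\cT$ contains a mark, since otherwise its column in $M$ would vanish. A permutation fixing the disc sends $v$ to a member of $\cT$ with the same marks and the same cardinality, hence to $v$. Every end is a child of some $v$, and the other child of $v$ is not an end. So every end is fixed. Finally, if $a_0=\dots=a_n$, then the column $v=E$ vanishes, so there is no disc of type $(I,a)$.
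\end{proof}

We now fix the positions. Let $I=\{1,\dots,|I|\}$ with $c_1\le c_2\le\dots$, and let $k_c$ be the number of marks of codimension $c$. Consider a binary family $\cT$ and sets $S_\alpha$ of size $c_\alpha+1$ with $M$ square and invertible. Define $\ell$ by \eqref{eq:Ml}. These data form a disc if and only if the quantities
\begin{equation}\label{eq:forms}
\ell_v\quad(v\in\cT),\qquad (h_{\alpha,j}-\xi_{\alpha,j})-(h_{\alpha,i_\alpha}-\xi_{\alpha,i_\alpha})\quad(\alpha\in I,\ j\notin S_\alpha)
\end{equation}
are positive. They are rational linear forms in $\xi$, and only finitely many forms arise in this way. Take
\begin{equation}\label{eq:lex}
\xi_{1,1}\gg\xi_{1,2}\gg\dots\gg\xi_{1,n}\gg\xi_{2,1}\gg\dots\gg\xi_{|I|,n}>0 .
\end{equation}
Then each form is positive exactly when it is non-zero and its first non-zero coefficient is positive. So $W_I$ depends only on $k$. We denote it by $W_k$, and this defines \eqref{eq:W}. Condition \eqref{eq:lex} passes to subsets of $I$. Therefore
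\begin{equation}\label{eq:Leib}
\text{the coefficient of }\frac{y^k}{k!}\text{ in }W^\nu\text{ is }\sum_{I_1\sqcup\dots\sqcup I_\nu=I}W_{I_1}\cdots W_{I_\nu},
\end{equation}
where the parts $I_j$ are ordered and may be empty.

For a single mark of codimension $c$, the members of $\cT$ form a chain and the $c$ ends have different colours. They must raise the $c$ lowest coordinates of $-\xi_1$ to the level of the next one. This gives the term $y_c\,x_1\cdots x_c$ in \eqref{eq:W}. As an illustration, for $n=2$ the series begins
\[
W=f+y_2\,x_1x_2+\frac{y_2^2}{2!}\,x_1^2x_2+\frac{y_2^3}{3!}\,(x_1^3x_2+x_0x_1^2x_2)+\dots
\]

\section{Rational curves through a point.}\label{s:curves}

In this section we compute the constant terms of the powers of $W$. For a power series in $x$, let $\CT$ denote the sum of its terms which are powers of $q=x_0\cdots x_n$.

Fix the marks $I$ and a degree $d\ge1$ such that
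\[
\nu:=(n+1)d-\sum_\alpha(c_\alpha-1)\ge2 .
\]
Let $E=E(I,(d,\dots,d))$, so that $|E|=\nu+\sum c_\alpha$. Let $K$ be an algebraically closed field of characteristic zero. Let $\PP_E$ be the projectivization of $K^E/K(1,\dots,1)$, and let $\PP_E^\circ$ be the open subset on which the coordinates $w_e$ are distinct. This is the moduli space of smooth rational curves marked by $E\sqcup\{\infty\}$. A point $w\in\PP_E^\circ$ defines a map of degree $d$,
\[
\phi_w(z)=\Bigl[\prod_{j=1}^d(z-w_{0j}):\dots:\prod_{j=1}^d(z-w_{nj})\Bigr],\qquad\phi_w(\infty)=o:=[1:\dots:1].
\]
Choose linear subspaces $\Lambda\subset\PP_E$ of codimension $\nu-2$ and $L_\alpha\subset\PP^n$ of codimension $c_\alpha$, and consider the system
\begin{equation}\label{eq:sys}
w\in\PP_E^\circ\cap\Lambda,\qquad\phi_w(w_\alpha)\in L_\alpha\quad(\alpha\in I).
\end{equation}

\subsection{The algebraic count}

\begin{prop}\label{p:alg}
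Suppose that the coefficients of the equations of $\Lambda$ and of the $L_\alpha$ are algebraically independent over $\Q$. Then the number of solutions of \eqref{eq:sys} is
\[
(d!)^{n+1}\bigl\langle\psi^{\nu-2}p^n,\,(p^{c_\alpha})_{\alpha\in I}\bigr\rangle_d .
\]
\end{prop}
\begin{proof}
The stack $\Mbar_{0,I\sqcup\{\infty\}}(\PP^n,d)$ is smooth of the expected dimension, and the maps with singular domain form a divisor in it \cite{FP}. The map $\ev_\infty$ is $PGL_{n+1}$-equivariant. Hence its fibre $Y$ over $o$ is smooth of dimension $|E|-2$ and represents $\ev_\infty^*p^n$, and the maps with smooth domain are dense in $Y$. Such maps are given by $n+1$ monic polynomials of degree $d$, and for a general one all the roots and the marks are distinct. Let $\widetilde Y$ be the closure of $\PP_E^\circ$ in $\Mbar_{0,E\sqcup\{\infty\}}(\PP^n,d)$. Forgetting the ends gives a proper map $\pi:\widetilde Y\to Y$ of degree $(d!)^{n+1}$.

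By Kapranov's theorem \cite{Ka}, the identity of $\PP_E^\circ$ extends to a morphism $\Mbar_{0,E\sqcup\{\infty\}}\to\PP_E$ which pulls $\mathcal O(1)$ back to the cotangent line at $\infty$. Let $\kappa:\widetilde Y\to\PP_E$ be the induced map. We claim that
\begin{equation}\label{eq:psi}
\pi^*\psi=c_1(\kappa^*\mathcal O(1)).
\end{equation}
Let $(C,\phi)$ be a point of $\widetilde Y$ and let $C_\infty$ be the component carrying $\infty$. It suffices to show that $C_\infty$ is contracted neither when we forget the ends nor when we forget the map. Both line bundles are then the cotangent line of $C$ at $\infty$.

First forget the ends. Components on which $\phi$ is non-constant survive. If $\phi$ is constant on $C_\infty$, consider the maximal connected union of components which contains $C_\infty$ and maps to $o$. It carries no end, because ends map to the coordinate hyperplanes. All the adjacent components are non-constant. So it keeps all its special points, and $C_\infty$ survives.

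Now forget the map. We first show that on any non-constant component $C'$, at least two special points either are ends or are nodes leading to an end. Write $(C,\phi)$ as a limit of points of $\PP_E^\circ$ over a discrete valuation ring. If the assertion failed, we could choose a coordinate $z$ on the generic fibre which restricts to a coordinate on $C'$, and for which all the ends specialize to $z=\infty$. The generic map would be $[\gamma_i\prod_j(1-\epsilon_{ij}z)]_i$ with all $\epsilon_{ij}$ in the maximal ideal. Its limit on $C'$ would be constant, a contradiction.

Together with stability, this shows that every component with only one node carries a marked point. So every connected component of $C\setminus C_\infty$ carries a marked point. Moreover $C_\infty$ has at least three special points, by stability if it is constant and by the previous paragraph if it is not. Thus $C_\infty$ survives, and \eqref{eq:psi} is proved.

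By the projection formula, the number in the statement equals
\[
\int_{\widetilde Y}c_1(\kappa^*\mathcal O(1))^{\nu-2}\prod_\alpha\ev_\alpha^*p^{c_\alpha}.
\]
Apply Kleiman's transversality theorem \cite{Kl} to $\widetilde Y\to\PP_E\times(\PP^n)^I$. The preimage of a general translate of $\Lambda\times\prod L_\alpha$ is finite, reduced and contained in $\PP_E^\circ$. Everything is defined over $\Q$, so algebraically independent coefficients are general enough.
\end{proof}

\subsection{The tropical count}

\begin{prop}\label{p:trop}
One has
\[
\bigl\langle\psi^{\nu-2}p^n,\,(p^{c_\alpha})_{\alpha\in I}\bigr\rangle_d\;q^d=\frac1{\nu!}\sum_{I_1\sqcup\dots\sqcup I_\nu=I}\CT(W_{I_1}\cdots W_{I_\nu}).
\]
\end{prop}
\begin{proof}
Let $K$ be the field of Hahn series in $t$ with complex coefficients and real exponents. It is algebraically closed, and its valuation ring $\mathcal O_K$ is henselian. Choose $\Lambda$ and subspaces $L_\alpha^0$ whose equations have algebraically independent complex coefficients. Put $L_\alpha=\operatorname{diag}(t^{\xi_{\alpha,0}},\dots,t^{\xi_{\alpha,n}})L_\alpha^0$. The coefficients stay algebraically independent, as one sees by sorting a relation by powers of $t$. So proposition \ref{p:alg} applies. Put
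\[
Z_{\alpha,i}=t^{-\xi_{\alpha,i}}\prod_j(w_\alpha-w_{ij}),
\]
so that the condition at the mark $\alpha$ reads $[Z_\alpha]\in L_\alpha^0$.

\emph{From a solution to $\nu$ discs.} Normalize a solution so that all $w_e$ lie in $\mathcal O_K$ and their residues are not all equal. Let $\cT$ consist of the proper subsets of $E$ with at least two elements which are cut out by balls in $K$. By the ultrametric inequality it is a forest, with unique lengths such that
\begin{equation}\label{eq:val}
\val(w_e-w_{e'})=\sum_{v\ni e,e'}\ell_v\qquad(e\ne e').
\end{equation}
Its blocks are the residue classes. By \eqref{eq:val}, $\val Z_{\alpha,i}=h_{\alpha,i}-\xi_{\alpha,i}$. The reduction of $[Z_\alpha]$ is therefore a complex point of $L^0_\alpha$ with support $S_\alpha$. All maximal minors of the equations of $L_\alpha^0$ are non-zero, so $|S_\alpha|\ge c_\alpha+1$. Thus the forest is admissible.

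Let $r$ be the number of blocks. The reduction of $w$ lies in $\Lambda$, and also in the $(r-2)$-dimensional subspace of configurations which are constant on the blocks. Since $\Lambda$ is general, $r\ge\nu$. Apply lemma \ref{l:rank} to each block $B$ and add up:
\[
\sum_\alpha c_\alpha\le\sum_B(|B|-1)=|E|-r\le|E|-\nu=\sum_\alpha c_\alpha .
\]
Equality holds throughout. So $r=\nu$, and each block satisfies \eqref{eq:deg} and carries a disc.

\emph{From $\nu$ discs to solutions.} Fix a partition of $E$ into blocks $B_1,\dots,B_\nu$ and a disc on each block. Let $(\cT,\ell)$ be the resulting forest and $M$ its matrix, which is block diagonal. We count the solutions with this forest.

Order $E$. For $v\in\cT$ with children $v',v''$ put $\delta_v=w_{\min v'}-w_{\min v''}$, and put $z_j=w_{\min B_j}$. These are linear coordinates on $K^E$. Use the affine group to make $z_1=0$ and $z_2=1$. Then \eqref{eq:val} holds if and only if the $z_j$ lie in $\mathcal O_K$ and have distinct residues, and
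\[
\delta_v=\prod_{u\in\cT,\ u\supseteq v}t^{\ell_u}s_u\qquad\text{with all }s_u\in\mathcal O_K^\times .
\]
Write $o(1)$ for any polynomial in the $s_u$ with coefficients in the maximal ideal. If $e\in B_j$ and $e'\in B_{j'}$ with $j\ne j'$, then $w_e-w_{e'}=z_j-z_{j'}+o(1)$. If $v$ is the smallest member of $\cT$ containing $e$ and $e'$, then $w_e-w_{e'}=\pm\delta_v(1+o(1))$.

Modulo the maximal ideal, the equations of $\Lambda$ become $\nu-2$ general affine equations in $z_3,\dots,z_\nu$. They have one simple solution, and in it all the $z_j$ are distinct. The equations of $L_\alpha^0$ can be written
\[
Z_{\alpha,i}=\gamma_{\alpha,i}Z_{\alpha,i_\alpha}+\sum_{j\notin S_\alpha}\gamma_{\alpha,ij}Z_{\alpha,j},\qquad i\in S_\alpha\setminus\{i_\alpha\},
\]
with complex coefficients and $\gamma_{\alpha,i}\ne0$. Divide them by $t^{h_{\alpha,i_\alpha}-\xi_{\alpha,i_\alpha}}$ and reduce. The terms with $j\notin S_\alpha$ disappear, and we are left with
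\[
\prod_vs_v^{M_{(\alpha,i),v}}=\gamma_{\alpha,i}\,C_{\alpha,i}(z),
\]
where $C_{\alpha,i}$ is, up to sign, a Laurent monomial in the differences $z_j-z_{j'}$. These equations have exactly $|\det M|$ solutions in $(\C^\times)^{\cT}$. The Jacobian matrix of the whole reduced system is block triangular and invertible at each of them. By Hensel's lemma each lifts uniquely. So the number of solutions is $|\det M|$, the product of the multiplicities of the discs.

It remains to sum. There are $(d!)^{n+1}/\prod_ja^{(j)}!$ ways to distribute the ends among ordered blocks of degrees $a^{(1)},\dots,a^{(\nu)}$, and each partition has $\nu!$ orderings. Now use \eqref{eq:WI} and proposition \ref{p:alg}.
\end{proof}

\section{Oscillating integrals and the $J$-function.}\label{s:osc}

In this section we pass from the constant term to all the periods. Put $\tau=\sum_{c\ge2}y_cp^c$ and
\[
J=e^{(y_0+y_1p)/\hbar}\Bigl(1+\frac\tau\hbar+\sum_{d,k}q^d\frac{y^k}{k!}\sum_{b=0}^np^b\Bigl\langle\frac{p^{n-b}}{\hbar(\hbar-\psi)},\mathbf p_k\Bigr\rangle_d\Bigr),
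\]
where unstable terms are omitted. We use two standard facts \cite{G2,CK}. The components of $J$ satisfy \eqref{eq:QDE}. The restriction of $J$ to $y_0=0$, $y=0$ is
\[
J_0=q^{p/\hbar}\sum_{d\ge0}\frac{q^d}{\prod_{j=1}^d(p+j\hbar)^{n+1}} .
\]
Let $D=\hbar q\,\partial/\partial q$. The components of $J_0$ form a basis of solutions of $D^{n+1}\varphi=q\varphi$. So do the integrals of $e^{f/\hbar}\omega$ over the $n+1$ Lefschetz thimbles (see \cite{G1} and \cite[\S3]{B}). Hence there is a basis $\Delta_0,\dots,\Delta_n$ of linear combinations of thimbles, with coefficients depending only on $\hbar$, such that
\[
\Per(g):=\sum_bp^b\int_{\Delta_b}g\,e^{f/\hbar}\omega\qquad\text{satisfies}\qquad\Per(1)=J_0 .
\]

\begin{lem}\label{l:B}
For every $g\in\Q[\hbar^{\pm1}][x_0,\dots,x_n]$ there is a polynomial $R\in\Q[\hbar^{\pm1}][s]$ with $\Per(g)=R(D)J_0$. The $p^0$-component of $\Per(g)$ is $\CT(g\,e^{f/\hbar})$.
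\end{lem}
\begin{proof}
Each vector field $x_i\partial/\partial x_i$ lifts $q\,\partial/\partial q$ and preserves $\omega$. Differentiating under the integral sign gives $\Per(x_ix^a)=(D-a_i\hbar)\Per(x^a)$. So for $g=x^a$ we can take
\begin{equation}\label{eq:R}
R(s)=\prod_{i=0}^n\prod_{j=0}^{a_i-1}(s-j\hbar).
\end{equation}
For any polynomial $R$, the $p^0$-component of $R(D)J_0$ is
\begin{equation}\label{eq:p0}
\sum_{d\ge0}\frac{R(d\hbar)\,q^d}{(d!\,\hbar^d)^{n+1}} .
\end{equation}
For the polynomial \eqref{eq:R} this equals $\CT(x^ae^{f/\hbar})$.
\end{proof}

The next lemma is a form of Givental's explicit reconstruction \cite{G3}.

\begin{lem}\label{l:A}
For every $k$ there is a polynomial $P_k\in\Q[\hbar^{\pm1}][s]$ such that the coefficient of $y^k/k!$ in $J|_{y_0=0}$ is $P_k(D)J_0$.
\end{lem}
\begin{proof}
At $y=0$ one has $A_{1c}^e=\delta_{c+1,e}$ for $c<n$. Since $\hbar\partial_0J=J$, equation \eqref{eq:QDE} gives $\hbar\partial_cJ=D^cJ_0$ for $0\le c\le n$ at $y_0=0$, $y=0$. By the dimension constraint, all derivatives of the $A_{ab}^c$ at $y=0$ are polynomials in $q$. Repeated use of \eqref{eq:QDE} therefore writes the coefficient in question as a $\Q[q,\hbar^{-1}]$-linear combination of the $D^cJ_0$. The factors $q$ are removed by the identity $q\,P(D)J_0=P(D-\hbar)D^{n+1}J_0$.
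\end{proof}

\begin{thm}\label{th:main}
For every $n\ge2$ the series $W$ satisfies
\[
\sum_{b=0}^np^b\int_{\Delta_b}e^{(y_0+W)/\hbar}\omega=J
\]
as a formal power series in $y_2,\dots,y_n$. The $p^0$-component of both sides is $\CT(e^{(y_0+W)/\hbar})$.
\end{thm}
\begin{proof}
Put $y_0=0$. We first compare $\sum_\nu\CT(W^\nu)/(\nu!\,\hbar^\nu)$ with the $p^0$-component of $J$. The term $\nu=0$ is $1$. The term $\nu=1$ vanishes by lemma \ref{l:int}. For $\nu\ge2$, homogeneity shows that $q^dy^k$ can occur in $\CT(W^\nu)$ only if $\nu=(n+1)d-\sum(c-1)k_c$. This forces $d\ge1$, and it is also the dimension constraint for $\langle\psi^{\nu-2}p^n,\mathbf p_k\rangle_d$. The invariants of this form with $d=0$ vanish, because $p^n\tau=0$. So \eqref{eq:Leib} and proposition \ref{p:trop} show that $\CT(e^{W/\hbar})$ is the $p^0$-component of $J$.

The coefficient of $y^k/k!$ in $e^{(W-f)/\hbar}$ is a polynomial in $x$ and $\hbar^{-1}$. By lemma \ref{l:B} the corresponding coefficient of the left hand side is $R_k(D)J_0$ for some polynomial $R_k$. By lemma \ref{l:A} the coefficient of the right hand side is $P_k(D)J_0$. We have just seen that their $p^0$-components agree. By \eqref{eq:p0} this means that $R_k(d\hbar)=P_k(d\hbar)$ for all $d\ge0$. Hence $R_k=P_k$.
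\end{proof}

\begin{rem}
The special position \eqref{eq:lex} was used only to assemble the $W_I$ into one series. For arbitrary positions, independent over $\Q$, and parameters with $u_\alpha^2=0$, the same proof gives the theorem for the potential $\sum_{I'\subset I}W_{I'}\prod_{\alpha\in I'}u_\alpha$ and for $\tau=\sum u_\alpha p^{c_\alpha}$. For $n=2$ this is the potential of \cite{Gr}.
\end{rem}

\begin{rem}
In our frame, the opposite subspace $S_0$ of \cite[\S5]{B} consists of the classes whose period vectors are $O(\hbar^{-1})$. Since $J=1+\hbar^{-1}\sum_{c=0}^ny_cp^c+O(\hbar^{-2})$, the theorem says that $e^{(y_0+W)/\hbar}\omega$ is the normalized element $\Psi^{S_0}$ of \cite{B}, and that $y_0,\dots,y_n$ are the flat coordinates. A footnote in \cite[\S4]{B} cautions that the volume form independent of $\hbar$, which was conjectured in \cite{G1}, need not exist in general. For $\CP^n$ and the unfolding $W$ it exists, and it is $\omega$.
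\end{rem}

\section{Domain of convergence.}\label{s:conv}

In this section we find where $W$ converges. The domain of convergence of a power series is the interior of the set where it converges absolutely. Let $\cU_\cF\subset\C\times\C^{n-1}$ and $\cU_W\subset\C^{n+1}\times\C^{n-1}$ be the domains of convergence of $\cF^+(q,y)$ and $W(x;y)$. It is known that $\cU_\cF$ is not empty \cite{I1,Z}. We call a point \emph{positive} if all its coordinates are positive real numbers. Put
\[
g_\nu(q,y)=\CT(W^\nu)/\nu! .
\]
These series have non-negative coefficients. By theorem \ref{th:main} we have $g_0=1$, $g_1=0$, $g_2=\partial_n\cF^+$ and
\begin{equation}\label{eq:g}
\partial_a\partial_bg_{\nu+1}=\sum_cA_{ab}^c\,\partial_cg_\nu ,
\end{equation}
where $\partial_0g_\nu$ stands for $g_{\nu-1}$. Let $U$ be the matrix of quantum multiplication by the Euler field,
\[
U_b^c=(n+1)A_{1b}^c-\sum_{a\ge2}(a-1)y_aA_{ab}^c ,
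\]
and let $\|U\|$ be its operator norm for the sup norm on $\C^{n+1}$.

\begin{lem}\label{l:bound}
The series $g_\nu$ converge on $\cU_\cF$, and $|\CT(W^\nu)|\le\|U\|^\nu$ there.
\end{lem}
\begin{proof}
The series $\partial_bg_{\nu+1}$ is an eigenvector of $(n+1)\partial_1-\sum_{a\ge2}(a-1)y_a\partial_a$ with eigenvalue $\nu+b$. So \eqref{eq:g} gives
\[
(\nu+b)\,\partial_bg_{\nu+1}=\sum_cU_b^c\,\partial_cg_\nu .
\]
Let $V_\nu=(\partial_bg_\nu)_{0\le b\le n}$, so that $V_1=(1,0,\dots,0)$. By induction the entries of $V_\nu$ are polynomials in those of $U$, hence they converge on $\cU_\cF$. Also $\|V_{\nu+1}\|\le\|U\|\,\|V_\nu\|/\nu$ for $\nu\ge1$. Since $g_\nu$ is the first entry of $V_{\nu+1}$, we get $|g_\nu|\le\|U\|^\nu/\nu!$.
\end{proof}

For Laurent polynomials the next lemma is a familiar fact about random walks. It was used for small quantum cohomology in \cite{GI}.

\begin{lem}\label{l:walk}
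Let $(q,y)$ be positive, and suppose that $\CT(W^\nu)(q,y)\le\rho^\nu$ for all $\nu$, with $\rho<\infty$. Then there is a positive point $x\in X_q$ with $W(x;y)\le\rho$.
\end{lem}
\begin{proof}
Let $W^{(r)}$ be the truncation of $W$ at order $r$ in $y$. At the given $y$, its restriction to $X_q$ is a Laurent polynomial $\sum_j\lambda_jx^{m_j}$ in $x_1,\dots,x_n$ with all $\lambda_j>0$. On the positive part of $X_q$ we have $W^{(r)}\ge f$, and $f$ is proper there. So $W^{(r)}$ attains its minimum $\mu$ at some point $x_*$. The numbers $\pi_j=\lambda_jx_*^{m_j}/\mu$ satisfy $\sum\pi_j=1$ and $\sum\pi_jm_j=0$.

Let $\pi'$ be a positive rational solution of the same linear equations, and let $\nu$ be such that all $\nu\pi_j'$ are integers. Keeping one term of the multinomial expansion gives
\[
\rho^\nu\ge\frac{\nu!}{\prod_j(\nu\pi'_j)!}\prod_j\lambda_j^{\nu\pi'_j}=\frac{\nu!}{\prod_j(\nu\pi'_j)!}\prod_j(\mu\pi_j)^{\nu\pi'_j}.
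\]
Take $\nu$-th roots and let $\nu\to\infty$. Stirling's formula gives $\rho\ge\mu\prod_j(\pi_j/\pi_j')^{\pi_j'}$. The equations have integer coefficients, so we can let $\pi'$ tend to $\pi$. This gives $\mu\le\rho$.

Thus the subsets $\{W^{(r)}\le\rho\}$ of the positive part of $X_q$ are non-empty and compact, and they decrease with $r$. Any point of their intersection has $W\le\rho$.
\end{proof}

\begin{thm}\label{th:conv}
The image of $\cU_W$ under $(x,y)\mapsto(x_0\cdots x_n,y)$ is exactly $\cU_\cF$. For every $(q,y)\in\cU_\cF$ with $q\ne0$ there is a compact torus $\Gamma=\{x\in X_q\mid|x_i|=r_i\}$ with $\Gamma\times\{y\}\subset\cU_W$, and for all $\hbar\ne0$
\[
\frac1{(2\pi\sqrt{-1})^n}\int_\Gamma e^{W/\hbar}\omega=1+\sum_{d\ge1}\sum_k\Bigl\langle\frac{p^n}{\hbar(\hbar-\psi)},\mathbf p_k\Bigr\rangle_d\,q^d\,\frac{y^k}{k!}.
\]
In particular \eqref{eq:W2} holds.
\end{thm}
\begin{proof}
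Let $(q,y)\in\cU_\cF$. Choose a positive $(q',y')\in\cU_\cF$ with $q'>|q|$ and $y'_c>|y_c|$. By lemmas \ref{l:bound} and \ref{l:walk} there is a positive $x'\in X_{q'}$ with $W(x';y')<\infty$. The coefficients of $W$ are non-negative, so the open polydisc with radii $(x',y')$ lies in $\cU_W$. It contains all points $(x,y)$ with $|x_i|=r_i:=(|q|/q')^{1/(n+1)}x'_i$. Thus $(q,y)$ is in the image. For $q\ne0$ the series $e^{W/\hbar}$ converges absolutely on $\Gamma$, and integration extracts its constant term. The formula now follows from theorem \ref{th:main}, and \eqref{eq:W2} is its coefficient of $\hbar^{-2}$.

Conversely, let $(x,y)\in\cU_W$. Choose a positive $(x',y')\in\cU_W$ whose coordinates are strictly larger in modulus, and put $q'=x_0'\cdots x_n'$. Then $g_3(q',y')\le W(x';y')^3<\infty$. So $g_3$ and its derivatives converge on the open polydisc with radii $(q',y')$.

Take $a=b=1$ and $\nu=2$ in \eqref{eq:g}. All the series on the right have non-negative coefficients, since the primary invariants of $\CP^n$ count curves \cite{FP}. Keep only the term $c=n-1$. The coefficient of $qy_2$ in $\partial_{n-1}g_2$ is $\langle p^n,p^{n-1},p^2\rangle_1=1$. Hence, coefficient by coefficient,
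\[
qy_2\,\partial_1^3\cF^+\le\partial_1^2g_3 .
\]
So $\cF^+$ converges on the same polydisc, which contains $(x_0\cdots x_n,y)$.
\end{proof}

The domain $\cU_W$ is therefore not empty. By \eqref{eq:deg} it is invariant under $(x,y_c)\mapsto(\lambda x,\lambda^{1-c}y_c)$, so it is a neighbourhood of $\C^{n+1}\times\{0\}$. Fix $q\neq0$. The $n+1$ critical points $x_0=\dots=x_n=\zeta$, $\zeta^{n+1}=q$, of $f$ on $X_q$ are non-degenerate. For small $y$ they deform to critical points of the holomorphic function $y_0+W$. Let $u_j$ be the critical values, and let $\Hess_j$ be the Hessian determinants in the coordinates $\log x_1,\dots,\log x_n$.

\begin{cor}
For small $y$,
\[
\partial_a\partial_b\partial_c\cF=\sum_{j=0}^n\frac{\partial_au_j\,\partial_bu_j\,\partial_cu_j}{\Hess_j}.
\]
\end{cor}
\begin{proof}
Apply the stationary phase expansion to the integral over the $j$-th thimble. It commutes with Taylor expansion in $y$, so theorem \ref{th:main} gives a formal solution $\varphi_j=e^{u_j/\hbar}\Hess_j^{-1/2}(1+O(\hbar))$ of \eqref{eq:QDE}. The leading order of that equation says that $p^a\mapsto\partial_au_j$ is a character of the quantum cohomology algebra. At $y=0$ we have $\partial_au_j=\zeta^a$ by \eqref{eq:W}, so these characters are distinct.

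By \eqref{eq:QDE} and the symmetry of $\partial_a\partial_b\partial_c\cF$, the sum $\sum_a\partial_a\varphi_j(\hbar)\,\partial_{n-a}\varphi_j(-\hbar)$ does not depend on $y_0,\dots,y_n$. Hence neither does $\sum_a\partial_au_j\,\partial_{n-a}u_j/\Hess_j$. At $y=0$ this ratio is $1$, since $\Hess_j=(n+1)\zeta^n$. So the $j$-th character has square norm $\Hess_j$, and the corresponding idempotent has square norm $1/\Hess_j$. Expanding $p^a,p^b,p^c$ in the idempotents gives the formula.
\end{proof}

\section{Other toric manifolds.}\label{s:toric}

In this section $V$ is a projective toric manifold with toric divisors $D_1,\dots,D_m$. Its mirror has $f=x_1+\dots+x_m$, and the Novikov monomial of a curve class $\beta$ is $Q^\beta=\prod_ix_i^{D_i\cdot\beta}$. Now $\CT$ extracts the monomials of this form. A count of tropical discs with ends along the rays of the fan produces a series whose Taylor coefficients are polynomials in the $x_i$. One might hope that theorem \ref{th:main} holds for such a series whenever $V$ is Fano. This is false.

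\begin{prop}
Let $V$ be the blow-up of $\CP^3$ at a point. There is no formal series $W$ in the coordinates of $H^{\ge4}(V)$, with coefficients polynomial in the $x_i$, such that $\CT(e^{W/\hbar})$ is the $H^0$-component of the big $J$-function of $V$.
\end{prop}
\begin{proof}
Such a constant term contains only classes $\beta$ with all $D_i\cdot\beta\ge0$. The manifold $V$ is a $\PP^1$-bundle over $\PP^2$, and the exceptional divisor $D_1$ is a section. Let $\beta$ be the class of a fibre plus twice the class of a line in $D_1$. Then $D_1\cdot\beta=-1$ and $c_1\cdot\beta=6$.

Consider stable maps of class $\beta$ which pass through a general point and meet four general fibres. This problem has virtual dimension zero. Such a map projects onto the conic through five general points. So it lies in the Hirzebruch surface $\mathbb F_2$ over this conic, where its class is the negative section plus a fibre. It must therefore be the union of the negative section and the fibre through the given point. The moduli space of the problem is thus a single point, of the expected dimension, and the invariant is its length, which is positive. Hence $Q^\beta$ occurs in the $H^0$-component of the $J$-function.
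\end{proof}

A weaker statement survives if the coefficients of $W$ may involve the $Q^\beta$. In analogy with lemma \ref{l:B}, define formal periods by
\[
\Per(x^a)=\sum_{\beta\text{ effective}}Q^\beta\prod_{i=1}^m\frac{\prod_{j\le0}(D_i+j\hbar)}{\prod_{j\le D_i\cdot\beta-a_i}(D_i+j\hbar)},\qquad a\in\Z_{\ge0}^m .
\]
Here we omit the prefactor corresponding to $q^{p/\hbar}$. Extend $\Per$ linearly over $\hbar^{\pm1}$, the $Q^\beta$ and the coordinates of $\tau\in H^*(V)$. Give these coordinates weight one, and give $Q^\beta$ its degree with respect to an ample class. Consider series $g=\sum\lambda_ax^a$, where the support of each $a$ spans a cone of the fan, the $\lambda_a$ are series in $Q,\tau$ without constant term, and there are finitely many terms of each weight. Then $\hbar\Per(e^{g/\hbar})$ is an extended $I$-function, which lies on Givental's Lagrangian cone by the mirror theorem of \cite{CCIT1,I2}. We use this in the following form: if $\Per(e^{g/\hbar})=1+\tau/\hbar+O(\hbar^{-2})$, then $\Per(e^{g/\hbar})$ is the big $J$-function $J_V(\tau)$.

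\begin{prop}
For every projective toric manifold $V$ there is a series $g$ as above, independent of $\hbar$, such that $\Per(e^{g/\hbar})=J_V(\tau)$.
\end{prop}
\begin{proof}
We construct $g$ by induction on the weight. Let $\varepsilon$ be the part of $\hbar\Per(e^{g/\hbar})-\hbar-\tau$ with non-negative powers of $\hbar$, and suppose that it vanishes in weights less than $w$. The $H^0$-component of each $\Per(x^a)$ contains no positive power of $\hbar$, and that of $\Per(1)$ is $1+O(\hbar^{-1})$. So the coefficients of $\varepsilon$ lie in $H^0(V)\oplus H^{>0}(V)[\hbar]$.

Adding to $g$ a term $\lambda x^a$ of weight $w$ changes $\varepsilon$, up to higher weight, by $\lambda\prod_i\prod_{j=0}^{a_i-1}(D_i-j\hbar)$. It is enough to show that these products span $H^0(V)\oplus H^{>0}(V)[\hbar]$. For $a=0$ we get $1$. For a non-zero cone $\sigma$, a ray $i_0$ of $\sigma$ and $x^a=x_{i_0}^j\prod_{i\in\sigma}x_i$, we get $(-1)^jj!\,\hbar^j\prod_{i\in\sigma}D_i$ plus classes of higher cohomological degree. The classes $\prod_{i\in\sigma}D_i$ span $H^{>0}(V)$, so descending induction on the degree finishes the proof.
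\end{proof}

\begin{rem}
We do not know whether the potential $f+g$ can always be chosen convergent, or whether it can be given by a tropical count corrected by curves in the toric boundary.
\end{rem}

\begin{thebibliography}{CCIT2}
\bibitem[B]{B}S.~Barannikov, \emph{Semi-infinite Hodge structures and mirror symmetry for projective spaces}, arXiv:math/0010157.
\bibitem[CM]{CM}K.~Chan, Z.~N.~Ma, \emph{Tropical counting from asymptotic analysis on Maurer-Cartan equations}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem[CCIT1]{CCIT1}T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015), 1878--1912.
\bibitem[CCIT2]{CCIT2}T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020), 41--115.
\bibitem[CK]{CK}D.~Cox, S.~Katz, \emph{Mirror symmetry and algebraic geometry}, Amer. Math. Soc., 1999.
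\bibitem[DS]{DS}A.~Douai, C.~Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier 53 (2003), 1055--1116.
\bibitem[FOOO]{FOOO}K.~Fukaya, Y.-G.~Oh, H.~Ohta, K.~Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque 376 (2016).
\bibitem[FP]{FP}W.~Fulton, R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, part 2 (1997), 45--96.
\bibitem[GI]{GI}S.~Galkin, H.~Iritani, \emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. 83 (2019), 55--115.
\bibitem[G1]{G1}A.~Givental, \emph{Homological geometry and mirror symmetry}, Proc. ICM Z\"urich 1994, Birkh\"auser, 1995, 472--480.
\bibitem[G2]{G2}A.~Givental, \emph{Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.
\bibitem[G3]{G3}A.~Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, Ann. Fac. Sci. Toulouse Math. 25 (2016), 419--432.
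\bibitem[Gr]{Gr}M.~Gross, \emph{Mirror symmetry for $\PP^2$ and tropical geometry}, Adv. Math. 224 (2010), 169--245.
\bibitem[HLZ]{HLZ}H.~Hong, Y.-S.~Lin, J.~Zhao, \emph{Bulk-deformed potentials for toric Fano surfaces, wall-crossing, and period}, Internat. Math. Res. Notices (2022).
\bibitem[I1]{I1}H.~Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. 610 (2007), 29--69.
\bibitem[I2]{I2}H.~Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, Math. Ann. 368 (2017), 279--316.
\bibitem[Ka]{Ka}M.~Kapranov, \emph{Veronese curves and Grothendieck-Knudsen moduli space $\Mbar_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.
\bibitem[Kl]{Kl}S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.
\bibitem[LL]{LL}A.~Losev, V.~Lysov, \emph{Tropical mirror}, SIGMA 20 (2024).
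\bibitem[MR1]{MR1}T.~Mandel, H.~Ruddat, \emph{Descendant log Gromov-Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. 373 (2020), 1109--1152.
\bibitem[MR2]{MR2}T.~Mandel, H.~Ruddat, \emph{Tropical quantum field theory, mirror polyvector fields, and multiplicities of tropical curves}, Internat. Math. Res. Notices (2023).
\bibitem[MaR]{MaR}H.~Markwig, J.~Rau, \emph{Tropical descendant Gromov-Witten invariants}, Manuscripta Math. 129 (2009), 293--335.
\bibitem[N]{N}T.~Nishinou, \emph{Disk counting on toric varieties via tropical curves}, Amer. J. Math. 134 (2012), 1423--1472.
\bibitem[NS]{NS}T.~Nishinou, B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006), 1--51.
\bibitem[O]{O}P.~Overholser, \emph{A descendent tropical Landau-Ginzburg potential for $\PP^2$}, Commun. Number Theory Phys. 10 (2016).
\bibitem[To]{To}D.~Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau-Ginzburg potentials}, arXiv:1801.06921.
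\bibitem[Ty]{Ty}I.~Tyomkin, \emph{Enumeration of rational curves with cross-ratio constraints}, Adv. Math. 305 (2017), 1356--1383.
\bibitem[Z]{Z}A.~Zinger, \emph{The genus 0 Gromov-Witten invariants of projective complete intersections}, Geom. Topol. 18 (2014), 1035--1114.
\end{thebibliography}
\end{document}
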